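# Deligne categories as limits in rank and characteristic: a proof by two Casimir computations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harman showed that Deligne's categories $\underline{\mathrm{Rep}}(GL_t)$ and $\underline{\mathrm{Rep}}(S_t)$, and their abelian envelopes, arise inside ultraproducts of categories of modular representations. We give an elementary proof of the full theorem. It uses one Casimir element for each family of groups and quotes only textbook facts. It does not assume that the abelian envelopes exist, so it proves their existence as well.

## 1. Introduction

### The theorem

A *tensor category* is a $\mathbb C$-linear abelian rigid symmetric monoidal category with $\mathrm{End}(\mathbf 1)=\mathbb C$. A *tensor functor* is a $\mathbb C$-linear symmetric monoidal functor.

Let $\mathcal D$ be a full monoidal subcategory of a tensor category $\mathcal A$. Then $\mathcal A$ is the *abelian envelope* of $\mathcal D$ if, for every tensor category $\mathcal B$, restriction is an equivalence
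$$\{\text{exact tensor functors }\mathcal A\to\mathcal B\}\longrightarrow\{\text{faithful tensor functors }\mathcal D\to\mathcal B\}.$$
This property determines $\mathcal A$ up to tensor equivalence.

Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$, positive integers $t_n\to\infty$, primes $p_n\to\infty$, and an isomorphism $\prod_{\mathcal U}\overline{\mathbb F}_{p_n}\cong\mathbb C$. Let $t\in\mathbb C$ be the class of $(t_n)$.

Let $G_n$ be either $GL_{t_n}$ for all $n$ or $S_{t_n}$ for all $n$. Let $\widehat{\mathcal C}$ be the ultraproduct of the categories of finite-dimensional (rational) $G_n$-modules over $\overline{\mathbb F}_{p_n}$. Let $X=(X_n)\in\widehat{\mathcal C}$ be the sequence of defining $t_n$-dimensional modules.

**Theorem** (Harman [H, Theorem 1.1]).

**(a)** *The full subcategory $\mathcal D\subset\widehat{\mathcal C}$ generated by $X$ under duals, tensor products, direct sums and direct summands is tensor equivalent to $\underline{\mathrm{Rep}}(GL_t)$, respectively $\underline{\mathrm{Rep}}(S_t)$.*

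**(b)** *The full subcategory $\mathcal A\subset\widehat{\mathcal C}$ generated by $X$ under duals, tensor products, direct sums and subquotients is the abelian envelope $\underline{\mathrm{Rep}}(GL_t)^{ab}$, respectively $\underline{\mathrm{Rep}}(S_t)^{ab}$.*

### Previous work

Part (a) is Schur–Weyl duality in the stable range. Its analogue for transcendental $t$ is due to Deligne [D]. The difficulty lies in (b), where one must control arbitrary sequences of submodules.

Harman's argument for (b) is brief, but it rests on three substantial inputs:

1. The envelope of $\underline{\mathrm{Rep}}(GL_t)$ and its universal property, obtained by Entova-Aizenbud, Hinich and Serganova [EHS] from the supergroups $GL(m|n)$ and Duflo–Serganova functors.
2. The corresponding theorem for $S_t$, obtained by Comes and Ostrik [CO] from a classification of blocks and a $t$-structure on a homotopy category.
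3. The assertion that the envelope and $\mathcal A$ are highest weight categories with matching posets and tilting objects.

See [EK] for an exposition of the ultraproduct construction. Later approaches to the envelopes use sheaves [C], oligomorphic groups [HS], monoidal Ringel duality [FG], or monoidal adjunctions [FLP]. Constructing the envelope does not by itself identify it with $\mathcal A$. Coulembier remarks in the introduction of [C] that recognising the category inside the ultraproduct as the envelope requires knowing that the envelope exists. I know of no earlier proof of (b) that avoids this.

### What is new

We replace all three inputs by a direct proof of the following statement.

**Proposition 1.** *For every $T\in\mathcal D$ there is a nonzero $Y\in\mathcal D$ such that, for every subobject $W\subset T$ in $\widehat{\mathcal C}$, the inclusion $Y\otimes W\subset Y\otimes T$ splits.*

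For symmetric groups we run Maschke's argument, with a polynomial in the sum of transpositions in place of the average over the group (§3). For general linear groups we take $Y$ to have a large rectangular highest weight. The quadratic Casimir element then shows that $Y\otimes T$ is semisimple (§4). Part (b) follows formally (§5).

The proof treats all $t$ at once. It uses no supergroups, highest weight categories, tilting theory or Tannakian reconstruction. It uses no structural result about Deligne's categories, not even their generic semisimplicity.

The new contribution is this proof of Proposition 1. Several of the ideas around it are known:

- The principle that splitting implies the universal property comes from [EHS]; see also [CEH], [C] and [CEOP]. We include a short proof.
- The use of tuples of distinct points as a splitting object for $S_t$ goes back to Deligne; see [CO].
- For $GL_t$, splitting objects were previously obtained from supergroups [EHS], [C].
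- Lemma 2 below is a standard kind of argument with Casimir elements and Jantzen's contravariant forms.

### Facts used

Besides the definitions and elementary algebra, we use three textbook facts.

**(F1)** In a tensor category, $\otimes$ is exact in each variable and $\mathbf 1$ is simple [DM, Propositions 1.16 and 1.17].

**(F2)** If the complex Specht module $S^\lambda$ of $S_m$ has a nonzero $S_{m-r}$-fixed vector, then $\lambda_1\ge m-r$. This is part of the branching rule. The sum of all transpositions acts on $S^\lambda$ by the sum of the contents (column minus row) of the boxes of $\lambda$. See [OV].

**(F3)** Suppose that a rational $GL_N$-module over an algebraically closed field is generated by a nonzero eigenvector of the upper triangular subgroup, of weight $\lambda\in\mathbb Z^N$. Then its $\lambda$-weight space is one-dimensional, and $\lambda$ is *dominant*, meaning $\lambda_1\ge\dots\ge\lambda_N$ [Hum, §31.2].

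## 2. Conventions and part (a)

Objects of $\widehat{\mathcal C}$ are sequences of modules. Morphisms are sequences of module maps, identified when they agree for *almost all* $n$, that is, on a set in $\mathcal U$. Kernels, cokernels, tensor products and duals are computed termwise. Thus $\widehat{\mathcal C}$ is a tensor category, and every subobject of $(T_n)$ is given by submodules $W_n\subset T_n$.

A *word* is a tensor product of copies of $X$ and $X^*$. The empty word is $\mathbf 1$. The objects of $\mathcal D$ are the summands of finite direct sums of words. The objects of $\mathcal A$ are the subquotients of such sums, since this class is closed under the four operations in (b). In particular $\mathcal A$ is a tensor category.

When working at a single index $n$, we write
$$N=t_n,\qquad p=p_n,\qquad k=\overline{\mathbb F}_p,\qquad G=G_n,\qquad V=X_n=k^N.$$
For almost all $n$, both $N$ and $p$ exceed any given bound. Also, by the definition of $t$:

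> **(∗)** If $P\in\mathbb Z[x]$ and $P(t)\ne0$, then $P(N)\neq0$ in $k$ for almost all $n$.

**Proof of (a).** Deligne's category is by definition the additive Karoubi envelope of a diagram category [D]. The Hom spaces of the diagram category have bases of oriented matchings (for $GL_t$) or set partitions (for $S_t$). Composition is concatenation, with each closed component replaced by a factor $t$.

A diagram defines a $G$-map between the corresponding words in $V$ and $V^*$. Its matrix entry at a labelling of the endpoints by $\{1,\dots,N\}$ is $1$ if connected endpoints have equal labels, and $0$ otherwise. These maps compose and tensor as the diagrams do, with $N$ in place of $t$. So we obtain a tensor functor from the diagram category to $\widehat{\mathcal C}$.

For two fixed words and large $N$, the diagram maps form a basis of the space of $G$-maps:

- *For $S_N$.* Here $V^*\cong V$. A $G$-map $V^{\otimes r}\to V^{\otimes s}$ is a matrix that is constant on orbits of labellings. If $N\ge r+s$, the orbits correspond to the set partitions of the endpoints. The map of a partition is the sum of the orbit indicators of that partition and its coarsenings. This is a unitriangular change of basis.

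- *For $GL_N$.* By duality it suffices to consider maps $V^{\otimes r}\to V^{\otimes s}$. Scalar matrices show that these vanish unless $r=s$. If $r=s\le N$, then $v=e_1\otimes\dots\otimes e_r$ generates $V^{\otimes r}$, because linearly independent $r$-tuples are Zariski dense in $V^r$. So a $G$-map is determined by the image of $v$. That image has the same weight as $v$, so it is a unique linear combination of the $r!$ permutations of $v$.

An ultraproduct of vector spaces with bases indexed by one finite set has a basis indexed by that set. Hence our functor is fully faithful. Its extension to the additive Karoubi envelope is fully faithful with essential image $\mathcal D$. ∎

**Reduction of Proposition 1.** A retraction can be restricted, so we may assume that $T=(T_n)$ is a finite direct sum of words of length at most $d$, where $d\ge1$. Fix an integer
$$a>|t|+4d .$$
It suffices to prove the following, with $\ell$ independent of $n$.

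> **(S)** For almost all $n$ there is a nonzero summand $Y_n$ of $V^{\otimes\ell}$ such that $Y_n\otimes W\subset Y_n\otimes T_n$ splits for every submodule $W\subset T_n$.

Indeed, $Y=(Y_n)$ is then a nonzero summand of $X^{\otimes\ell}$, and termwise retractions give a retraction in $\widehat{\mathcal C}$.

## 3. Proof of (S) for symmetric groups

Put $m=N-a$, and let $H=S_m\subset G$ be the pointwise stabiliser of $a$ points. Take $Y_n=k[G/H]$. This is the summand of $V^{\otimes a}$ spanned by the basis tensors with distinct indices.

**An averaging operator.** Define elements of the integral group ring $\mathbb ZH$ by
$$\Omega=\sum_{\text{transpositions }\tau\in H}(1-\tau),\qquad R=\prod_{j=1}^{2d}\ \prod_{c=-2j^2}^{2j^2}(jm-c-\Omega).$$
We claim that $R$ maps $V^{\otimes r}$ into its $H$-invariants whenever $r\le2d$.

First consider the ordinary complex representation $(\mathbb C^N)^{\otimes r}$ of $H$. Each basis tensor is fixed by a conjugate of $S_{m-2d}$. By (F2), each nontrivial constituent $S^\lambda$ has $\lambda_1=m-j$ with $1\le j\le2d$.

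The contents in the first row of $\lambda$ sum to $\binom{m-j}2$. The other $j$ contents have a sum $s$ with $|s|\le j^2$. So $\Omega$ acts on $S^\lambda$ by
$$\binom m2-\binom{m-j}2-s=jm-c,\qquad\text{where } c=\binom{j+1}2+s,\quad |c|\le2j^2 .$$
Thus $R$ kills every nontrivial constituent, and $(h-1)R$ acts as zero for all $h\in H$. This is an identity of integer matrices, so it also holds over $k$. The claim follows.

The sum of the coefficients of $R$ is $\varepsilon=\prod_{j,c}\bigl(j(N-a)-c\bigr)$. For each factor we have $|j(t-a)|>4dj\ge|c|$. By (∗), $\varepsilon\ne0$ in $k$ for almost all $n$.

**Maschke's argument.** Let $W\subset T_n$ be a submodule, and let $\pi_0\in\mathrm{End}_k(T_n)$ be any linear projection onto $W$. Write $R=\sum_h R_h\,h$ and put
$$\pi=\varepsilon^{-1}\sum_{h\in H}R_h\;h\pi_0h^{-1}.$$
This is a linear combination of projections onto $W$ whose coefficients sum to $1$. Hence it is a projection onto $W$.

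Under conjugation, $\mathrm{End}_k(T_n)\cong T_n\otimes T_n^*$ is a direct sum of modules $V^{\otimes r}$ with $r\le2d$. By the claim, $\pi$ commutes with $H$. Therefore
$$gH\otimes x\longmapsto gH\otimes g\,\pi(g^{-1}x)$$
is a well-defined $G$-equivariant retraction $Y_n\otimes T_n\to Y_n\otimes W$. ∎

## 4. Proof of (S) for general linear groups

We shall find $Y_n$ such that $Y_n\otimes T_n$ is semisimple.

Let $B\subset G$ be the upper triangular subgroup. A *form* on a module will mean a nondegenerate symmetric bilinear form satisfying $(gx,y)=(x,g^{\top}y)$ for all $g\in G$. The modules $k$, $V$ and $V^*$ have their standard forms, and a tensor product of forms is a form.

Call a module *polarised of weight $\lambda$* if it has a form and is generated by a nonzero $B$-eigenvector of weight $\lambda$.

**Lemma 2.** *Let $L$ be polarised of weight $\lambda$.*

1. *$L$ is simple.*
2. *Let $U$ be $V$ or $V^*$, with weights $\gamma_i=\epsilon_i$ or $\gamma_i=-\epsilon_i$ respectively. Suppose that $p\neq2$, and that the integers $\lambda_i-i$, for those $i$ with $\lambda+\gamma_i$ dominant, are distinct modulo $p$. Then $L\otimes U$ is a direct sum of polarised modules with weights among the $\lambda+\gamma_i$.*

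*Proof.* Let $v$ be the generating eigenvector.

(1) By (F3), a proper submodule $K$ has zero $\lambda$-weight space. Distinct weight spaces are orthogonal, so $(K,v)=0$. Hence $(K,gv)=(g^{\top}K,v)=0$ for all $g$, and $K=0$.

(2) The Casimir element $C=\sum_{i,j}E_{ij}E_{ji}$ acts on every module through the Lie algebra, and it commutes with $G$. It is self-adjoint for any form, because $E_{ij}$ is adjoint to $E_{ji}$. On a module generated by a $B$-eigenvector of weight $\mu$, it acts by the scalar
$$\kappa(\mu)=\sum_i\mu_i^2+\sum_{i<j}(\mu_i-\mu_j).$$
In particular,
$$\kappa(\lambda+\epsilon_i)-\kappa(\lambda)=2(\lambda_i-i)+N+2,\qquad \kappa(\lambda-\epsilon_i)-\kappa(\lambda)=-2(\lambda_i-i)-N .$$

Order the standard basis $u_1,\dots,u_N$ of $U$ so that $B$ preserves the associated flag. Let $M_j\subset L\otimes U$ be the submodule generated by $v\otimes u_1,\dots,v\otimes u_j$, with $M_0=0$. Then $M_N=L\otimes U$, since $g(v\otimes U)=gv\otimes U$.

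Each nonzero quotient $M_j/M_{j-1}$ is generated by a $B$-eigenvector of weight $\lambda+\gamma_i$, where $\gamma_i$ is the weight of $u_j$. The weight $\lambda+\gamma_i$ is dominant by (F3). By hypothesis, $C$ therefore acts on the nonzero quotients by distinct scalars.

It follows that $L\otimes U$ is the direct sum of the eigenspaces of $C$, and that these are isomorphic to the nonzero quotients. The eigenspaces are mutually orthogonal, so each inherits a form. ∎

For dominant $\lambda$ the integers $\lambda_i-i$ are strictly decreasing. To apply the lemma, we only need to check that $p$ divides none of the relevant differences.

**Choice of $Y_n$.** Put $\ell=2a^2$, and let
$$\omega=(\underbrace{2a,\dots,2a}_{a},0,\dots,0).$$
Suppose that $\lambda$ is a partition of size less than $\ell$ and that $\lambda+\epsilon_i$ is dominant. Then $i\le\ell$, so $|\lambda_i-i|\le\ell$. Hence, for $p>2\ell$, repeated use of Lemma 2 starting from the trivial module shows that $V^{\otimes\ell}$ is a direct sum of polarised modules.

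The module $V^{\otimes\ell}$ contains the nonzero $B$-eigenvector
$$\Bigl(\sum_{\sigma\in S_a}\operatorname{sgn}(\sigma)\,e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(a)}\Bigr)^{\otimes2a}$$
of weight $\omega$. Let $Y_n$ be one of the polarised summands in which this vector has a nonzero component. Being simple, $Y_n$ is generated by that component. So $Y_n$ is polarised of weight $\omega$.

**Lemma 2 applies near $\omega$.** Write $\|\mu\|=\sum_i|\mu_i|$. We claim that, for almost all $n$, the hypothesis of Lemma 2(2) holds for both choices of $U$ and all dominant $\lambda$ with $\|\lambda-\omega\|<d$.

Suppose that $\lambda+\gamma_i$ is dominant. One of $\lambda$ and $\lambda+\gamma_i$ differs from $\omega$ in position $i$; call it $\nu$. Now $\nu$ is weakly decreasing, while $\omega$ is constant on each of the intervals $[1,a]$ and $[a+1,N]$. So $\nu$ differs from $\omega$ at every position from $i$ to one end of the interval containing $i$. There are at most $d$ such positions, because $\|\nu-\omega\|\le d$.

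Since also $|\lambda_i-\omega_i|\le d$, the integer $\lambda_i-i$ lies within $2d$ of one of
$$2a,\qquad a,\qquad -a,\qquad -N .$$
Consider the difference of two such integers for distinct indices. There are two possibilities:

- It is a nonzero integer of absolute value at most $3a+4d$.
- It equals $\pm(N+b+c)$, with $b\in\{2a,a,-a\}$ and $|c|\le4d$.

In the second case $|b+c|\ge a-4d>|t|$, so $t+b+c\ne0$. This is a finite list of expressions, independent of $n$ and $\lambda$. By (∗), all of them are nonzero in $k$ for almost all $n$. This proves the claim.

**Conclusion.** By induction on $s\le d$, the tensor product of $Y_n$ with any word of length $s$ is a direct sum of polarised modules whose weights satisfy $\|\lambda-\omega\|\le s$. So $Y_n\otimes T_n$ is semisimple, and (S) follows. ∎

This completes the proof of Proposition 1.

## 5. Proof of (b)

The rest is formal. By (F1), the evaluation $Y^*\otimes Y\to\mathbf 1$ is an epimorphism for each nonzero object $Y$ of a tensor category. This has two consequences. First, $Y\otimes-$ kills no nonzero object, so it reflects exactness. Second, an exact tensor functor kills no nonzero object, so it is faithful. Thus the restriction functor in the definition of the envelope is well defined.

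Below, the letters $T$, $I$ and $J$, with or without decorations, denote objects of $\mathcal D$. A *cover* of $M\in\mathcal A$ is an epimorphism $T\to M$.

**Step 1. Every $M\in\mathcal A$ has a cover and embeds in an object of $\mathcal D$.**

Write $M=W/W'$ with $W'\subset W\subset T$, and take $Y$ from Proposition 1. Then $Y\otimes M$ is a summand of $Y\otimes T$, so it lies in $\mathcal D$. Hence $Y^*\otimes Y\otimes M\to M$ is a cover. Dualising a cover of $M^*$ gives the embedding.

Now let $F:\mathcal D\to\mathcal B$ be a faithful tensor functor to a tensor category.

**Step 2. If $T_1\to T_2\to T_3$ is exact in $\mathcal A$, then $FT_1\to FT_2\to FT_3$ is exact.**

Apply Proposition 1 to $T_1\oplus T_2\oplus T_3$. After tensoring with $Y$, the kernels and images of both maps are summands. The sequence then has the form
$$K_1\oplus K_2\to K_2\oplus K_3\to K_3\oplus K_4,$$
with the evident maps and with all $K_i\in\mathcal D$. Any additive functor keeps such a sequence exact. So $FT_1\to FT_2\to FT_3$ becomes exact after tensoring with $FY$. Since $F$ is faithful, $FY\neq0$, and the sequence is itself exact.

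**Step 3. $F$ extends to a linear functor $\widetilde F:\mathcal A\to\mathcal B$.**

By Step 1, we can choose for each $M$ an exact sequence $0\to M\xrightarrow{i}I\xrightarrow{j}J$. If $M\in\mathcal D$, choose $i=\mathrm{id}$ and $J=0$. Put $\widetilde FM=\ker Fj$.

For any $x:T\to M$, the morphism $F(ix)$ factors through a unique $\bar x:FT\to\widetilde FM$. The assignment $x\mapsto\bar x$ is linear, and $\overline{xf}=\bar x\circ Ff$ for morphisms $f$ of $\mathcal D$. Applying Step 2 to $T\to I\to J$ and to $T'\to T\to I$ gives, respectively:

- (i) If $x$ is a cover, then $\bar x$ is an epimorphism.
- (ii) If $T'\xrightarrow{f}T\xrightarrow{x}M$ is exact, then $\ker\bar x=\operatorname{im}Ff$.

In particular, if $x$ is a cover and $f$ covers its kernel, then $\bar x$ is a cokernel of $Ff$. So for $g:M\to M'$ there is a unique morphism $\widetilde Fg$ with
$$\widetilde Fg\circ\bar x=\overline{gx}.\tag{1}$$

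Equation (1) remains true when $x$ is replaced by an arbitrary $y:T''\to M$. To see this, *enlarge the cover* to $(x,y):T\oplus T''\to M$. The morphism defined by this cover satisfies (1) for both $x$ and $y$, so it equals $\widetilde Fg$.

It now follows from (1) and (i) that $\widetilde F$ is a linear functor extending $F$.

**Step 4. $\widetilde F$ is exact.**

Let $M'\xrightarrow{h}M\xrightarrow{g}M''$ be exact. Choose covers $x:T\to M$ and $(f,y):T'\to T\times_MM'$. Then $xf=hy$ and $\operatorname{im}f=\ker gx$. By (i), (ii) and (1),
$$\ker\widetilde Fg=\bar x(\ker\overline{gx})=\operatorname{im}\overline{xf}=\operatorname{im}\overline{hy}\subset\operatorname{im}\widetilde Fh .$$
The reverse inclusion holds because $gh=0$.

**Step 5. $\widetilde F$ is a tensor functor.**

For $r=1,2$, let $x_r:T_r\to M_r$ be a cover, and let $f_r$ cover its kernel. Then $x_1\otimes x_2$ is a cokernel of $(f_1\otimes1,\,1\otimes f_2)$.

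Identify $F(T_1\otimes T_2)$ with $FT_1\otimes FT_2$. Both $\overline{x_1\otimes x_2}$ and $\bar x_1\otimes\bar x_2$ are then cokernels of $(Ff_1\otimes1,\,1\otimes Ff_2)$. So there is a unique isomorphism
$$\phi:\widetilde FM_1\otimes\widetilde FM_2\to\widetilde F(M_1\otimes M_2)\quad\text{with}\quad\phi\circ(\bar x_1\otimes\bar x_2)=\overline{x_1\otimes x_2}.\tag{2}$$

Enlarging the covers shows that (2) holds for arbitrary $x_1$ and $x_2$. Together with (1), this shows that $\phi$ is natural and extends the tensor structure of $F$. The associativity, unit and symmetry identities may be checked after precomposing with tensor products of the epimorphisms $\bar x$. By (1) and (2), they then reduce to the same identities for $F$.

**Step 6. Restriction is fully faithful.**

Let $E,E':\mathcal A\to\mathcal B$ be exact tensor functors, and let $\eta:E|_{\mathcal D}\to E'|_{\mathcal D}$ be a monoidal natural transformation. If $x:T\to M$ is a cover and $f$ covers its kernel, then $Ex$ is a cokernel of $Ef$. So there is a unique $\eta_M$ with
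$$\eta_M\circ Ex=E'x\circ\eta_T .$$
Enlarging the cover shows that this equation holds for every $x$. Precomposing with images of covers then shows that $(\eta_M)$ is natural and monoidal. It extends $\eta$, and every natural extension must satisfy the same equation.

Steps 3–5 show that restriction is essentially surjective, and Step 6 shows that it is fully faithful. Hence $\mathcal A$ is the abelian envelope of $\mathcal D$. Together with (a), this proves (b). ∎

**Finiteness.** Some authors require tensor categories to have finite-dimensional Hom spaces and objects of finite length. The category $\mathcal A$ has both properties, so the theorem also holds with that convention.

Indeed, by Step 1 each Hom space of $\mathcal A$ embeds in a Hom space of $\mathcal D$, which is finite-dimensional by (a). By Proposition 1, a chain of $r$ strict inclusions of subobjects of $T\in\mathcal D$ decomposes $Y\otimes T$ into at least $r$ nonzero summands. So $r\le\dim\mathrm{End}(Y\otimes T)$.
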